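\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cO}{\mathcal{O}}

\title{Asymptotics of Recurrence Coefficients\\ for a Logarithmic Weight: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conway and Deift on the recurrence coefficients of the weight $\log\frac{2k}{1-x}$ on $(-1,1)$, $k>1$, with the same constants and error terms. The idea is to treat $c=\log k$ as a variable. One integration by parts gives a closed differential-difference system in the degree and in $c$. To leading order this system is a transport equation, which converts large degree into large $c$. No Riemann--Hilbert problem, Szeg\H{o} function or Bessel function is needed.

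\medskip
\noindent\emph{2020 Mathematics Subject Classification:} 42C05; 33C47
\end{abstract}

\section{Introduction}

Fix $k>1$ and let $p_0,p_1,\dots$ be the orthonormal polynomials, with positive leading coefficients, for the weight
\[
w(x)=\log\frac{2k}{1-x},\qquad -1\le x<1 .
\]
Our subject is the behavior for large $n$ of the numbers $a_n\in\mathbb R$ and $b_n>0$ in the recurrence
\[
xp_n(x)=b_np_{n+1}(x)+a_np_n(x)+b_{n-1}p_{n-1}(x).
\]
For the Legendre weight $\tilde w=1$ the corresponding numbers are
\begin{equation}\label{Legendre}
\tilde a_n=0,\qquad
\tilde b_n=\frac{n+1}{\sqrt{(2n+1)(2n+3)}}=\frac12+\frac1{16n^2}+O\Big(\frac1{n^3}\Big).
\end{equation}
The effect of the logarithmic singularity is described by the following result \cite[Theorem~1.1]{CD}, which we reprove here.

\begin{thm}[Conway--Deift]\label{Main}
Let $k>1$ and $C=-\frac3{32}$. As $n\to\infty$,
\begin{align*}
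a_n&=\frac{2C}{(n\log n)^2}+O\Big(\frac1{n^2\log^3n}\Big),\\
b_n&=\frac12+\frac1{16n^2}+\frac{C}{(n\log n)^2}+O\Big(\frac1{n^2\log^3n}\Big).
\end{align*}
Equivalently, by \eqref{Legendre}, $a_n-\tilde a_n$ and $b_n-\tilde b_n$ equal $2C(n\log n)^{-2}$ and $C(n\log n)^{-2}$ respectively, up to errors $O(n^{-2}\log^{-3}n)$.
\end{thm}

Expansions of this form were conjectured by Magnus \cite{Magnus}. Conway and Deift proved Theorem~\ref{Main} by comparing the Riemann--Hilbert problems for $w$ and $\tilde w$. Their argument requires uniform resolvent bounds for singular integral operators, fine estimates of the Szeg\H{o} function near $x=1$, and the Bessel asymptotics of the Legendre problem. Deift and Piorkowski \cite{DP} extended that method to $k=1$, and also supplied a uniformity statement that was missing from one of the estimates in \cite{CD}. We know of no other proof.

Our argument runs as follows. Put $c=\log k$. The Hankel determinants of $w$ and of $(1-x)w$ are polynomials in $c$, and from their logarithmic derivatives we form a sequence of rational functions $\theta_j(c)$. An interlacing argument shows that $|\theta_j(c)|\le 2/\Re c$ for $\Re c>0$, so that by Cauchy's estimate all error terms can be differentiated in $c$. An exact identity then leads to
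\[
\theta_j-\theta_{j-1}\approx\frac2j\,\frac{\dd\theta_{j-1}}{\dd c},
\]
which says that $\theta_j(c)$ is nearly constant along the curves $c+2\log j=\text{const}$. We follow such a curve down to a fixed index $J$, where $\theta_J(y)\sim1/y$ as $y\to\infty$, and obtain $\theta_j(c)\sim1/(2\log j)$. Finally,
\[
a_n=\frac1{4n^2}\Big(2\frac{\dd\theta_{2n}}{\dd c}-\theta_{2n}^2\Big)+O\Big(\frac1{n^3}\Big),
\]
and there is a similar formula for $b_n$. The two terms in the bracket account for the factor $3=2+1$ in $C$.

The paper is arranged in four further sections:
\begin{itemize}\itemsep=0pt
\item Section~\ref{SecDet} introduces the determinants and bounds their logarithmic derivatives.
\item Section~\ref{SecSystem} derives the exact system and expresses $a_n$, $b_n$ through its solution.
\item Section~\ref{SecTransport} obtains the transport equation and the asymptotics of $\theta_j$.
\item Section~\ref{SecEnd} deduces Theorem~\ref{Main}.
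\end{itemize}
We use only the basic algebra of orthogonal polynomials, the min-max principle and Cauchy's estimate. The case $k=1$ is not part of Theorem~\ref{Main} and is not reached by this argument, since our bounds degenerate at $c=0$.

Several ingredients are borrowed. The passage to an even weight is classical \cite[Chapter~I, Section~8]{Chihara}. Deriving equations for recurrence coefficients by integration by parts goes back to Laguerre, Shohat and Freud, see \cite{MagnusFreud}. The boundary quantities $R_j$, $r_j$ and the relations \eqref{CP} below come from the work of Chen and Pruessner \cite{CP} on weights with a jump. Formulas \eqref{aFormula} and \eqref{bFormula} have the form of the Geronimus relations \cite[Section~13.1]{Simon}, and the monotonicity step in Proposition~\ref{uProps} is in the spirit of Markov's theorem on zeros \cite[Section~6.12]{Szego}. What appears to be new is that for the logarithmic weight these relations close up in the variable $c$, and that the resulting system determines the asymptotics.

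\section{The even weight and its determinants}\label{SecDet}

Throughout, $c=\log k$ is regarded as a variable and \emph{a prime denotes $\dd/\dd c$}. Unless stated otherwise, $c$ is real and positive, and integrals in $s$ are over $[-1,1]$.

\subsection{The substitution $x=1-2s^2$}

Set
\[
L(s)=-2\log|s|,\qquad W(s)=\big(c+L(s)\big)|s| .
\]
Then $\int_{-1}^1f(x)w(x)\,\dd x=2\int f(1-2s^2)W(s)\,\dd s$. Let $P_j(s)$ be the monic orthogonal polynomials for $W$, and let $h_j=\int P_j^2W\,\dd s$. Since $W$ is even, $P_j$ has the parity of $j$, and
\begin{equation}\label{Prec}
sP_j=P_{j+1}+\beta_jP_{j-1},\qquad \beta_j=\frac{h_j}{h_{j-1}}\quad(j\ge1),\qquad P_{-1}=0 .
\end{equation}
The polynomial $(-2)^nP_{2n}(s)$ is the monic multiple of $p_n(1-2s^2)$, as a polynomial in $x=1-2s^2$. Applying \eqref{Prec} twice to compute $(1-2s^2)P_{2n}$, we find for $n\ge1$
\begin{equation}\label{abBeta}
a_n=1-2(\beta_{2n}+\beta_{2n+1}),\qquad b_n^2=4\beta_{2n+1}\beta_{2n+2}.
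\end{equation}

\subsection{The functions $u_j$}

For $j\ge-1$, let $V_j$ be the real span of the monomials $s^{j-1},s^{j-3},\dots$ with nonnegative exponents. Put
\[
m_j=\dim V_j=\lceil j/2\rceil,\qquad
e_j=m_{j+1}-m_j=\begin{cases}1,& j\text{ even},\\ 0,& j\text{ odd}.\end{cases}
\]
Let $D_j(c)$ be the Gram determinant of these monomials with respect to $W$, with $D_{-1}=D_0=1$. It is a polynomial in $c$. Changing to the basis $P_{j-1},P_{j-3},\dots$ gives $D_j=h_{j-1}h_{j-3}\cdots$, so $h_j=D_{j+1}/D_{j-1}$. We define
\[
u_j=\frac{D_j'}{D_j}-\frac{D_{j-1}'}{D_{j-1}},\qquad j\ge0 .
\]
Then $u_0=0$, and
\begin{equation}\label{logder}
\frac{h_j'}{h_j}=u_j+u_{j+1},\qquad \frac{\beta_j'}{\beta_j}=u_{j+1}-u_{j-1}.
\end{equation}

\begin{prop}\label{uProps}
For each $j\ge0$, the rational function $u_j$ is analytic in the half-plane $\Re c>0$ and has the following properties:
\begin{align}
&1)\quad u_j(c)=\frac{e_{j-1}}c+O\Big(\frac1{c^2}\Big)\quad\text{as $c\to\infty$ with $j$ fixed},\label{uInfty}\\
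&2)\quad |u_j(c)|\le\frac1{\Re c}\quad\text{for $\Re c>0$}.\label{uBound}
\end{align}
\end{prop}

\begin{proof}
We may assume $j\ge1$. For a real polynomial $f\ne0$ put
\[
\Lambda(f)=\frac{\int f^2L\,|s|\,\dd s}{\int f^2\,|s|\,\dd s}>0 .
\]
Diagonalizing the numerator and the denominator simultaneously on $V_j$, we get
\[
D_j(c)=\text{const}\cdot\prod_{i=1}^{m_j}(c+\xi_{j,i}),\qquad
\xi_{j,i}=\min_{\substack{S\subset V_j\\ \dim S=i}}\ \max_{0\ne f\in S}\Lambda(f)>0,
\]
by the min-max principle. This gives the analyticity and \eqref{uInfty}. Set $\xi_{j,i}=\infty$ for $i>m_j$.

Let $\nu$ be the probability measure proportional to $f(s)^2|s|\,\dd s$. Integrating the inequality $(s^2-t^2)(L(s)-L(t))\le0$ against $\dd\nu(s)\,\dd\nu(t)$ yields Chebyshev's inequality $\int s^2L\,\dd\nu\le\int s^2\,\dd\nu\int L\,\dd\nu$, that is,
\[
\Lambda(sf)\le\Lambda(f).
\]
Multiplication by $s$ embeds $V_{j-1}$ in $V_j$, so $\xi_{j,i}\le\xi_{j-1,i}$. Also, $V_{j-2}$ has codimension one in $V_j$, so every $(i+1)$-dimensional subspace of $V_j$ contains an $i$-dimensional subspace of $V_{j-2}$, and $\xi_{j-2,i}\le\xi_{j,i+1}$. Thus
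\[
\xi_{j,i}\le\xi_{j-1,i}\le\xi_{j-2,i}\le\xi_{j,i+1}.
\]
Hence the intervals $(\xi_{j,i},\xi_{j-1,i})$, $1\le i\le m_j$, are disjoint subsets of $(0,\infty)$, and
\[
|u_j(c)|=\bigg|\sum_{i=1}^{m_j}\int_{\xi_{j,i}}^{\xi_{j-1,i}}\frac{\dd\xi}{(c+\xi)^2}\bigg|
\le\int_0^\infty\frac{\dd\xi}{(\Re c+\xi)^2}=\frac1{\Re c}.\qedhere
\]
\end{proof}

\section{The differential-difference system}\label{SecSystem}

For $j\ge0$ we define the rational functions
\begin{equation}\label{defs}
\theta_j=(-1)^j(u_{j+1}-u_j),\qquad R_j=j+1-u_j-u_{j+1},\qquad
\alpha_j=\frac{e_j-(-1)^j\theta_j}{R_j}.
\end{equation}

\begin{prop}\label{Factor}
For $c>0$ we have $R_j>0$ for $j\ge0$, and
\begin{equation}\label{betaAlpha}
4\beta_j=(1+\alpha_{j-1})(1-\alpha_j),\qquad j\ge1 .
\end{equation}
\end{prop}

\begin{proof}
Since $\partial_cP_j$ has degree less than $j$, it is orthogonal to $P_j$, and so $h_j'=\int P_j^2|s|\,\dd s$. Orthogonality also gives $\int sP_j\,\partial_sP_j\,W\,\dd s=jh_j$. The function $sW(s)$ is continuously differentiable, equals $\pm c$ at $s=\pm1$, and satisfies $\partial_s(sW)=2W-2|s|$. Therefore
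\[
2cP_j(1)^2=\int\partial_s\big(sWP_j^2\big)\,\dd s=(2j+2)h_j-2h_j' .
\]
By \eqref{logder} this says that $R_j=cP_j(1)^2/h_j$, which is positive because the zeros of $P_j$ lie in $(-1,1)$.

Put $r_0=0$ and $r_j=cP_j(1)P_{j-1}(1)/h_{j-1}$ for $j\ge1$. Then
\begin{equation}\label{CP}
r_j+r_{j+1}=R_j,\qquad r_j^2=\beta_jR_{j-1}R_j .
\end{equation}
The first relation is \eqref{Prec} at $s=1$, multiplied by $cP_j(1)/h_j$, and the second follows from $\beta_j=h_j/h_{j-1}$. Since $m_j+m_{j+1}=j+1$ and $m_0=u_0=0$, the first relation gives $r_j=m_j-u_j$ by induction. Hence $r_{j+1}-r_j=\alpha_jR_j$, and
\[
2r_j=R_{j-1}(1+\alpha_{j-1})=R_j(1-\alpha_j).
\]
Substituting the product of these two expressions into the second relation proves \eqref{betaAlpha}.
\end{proof}

Inserting \eqref{betaAlpha} into \eqref{abBeta} gives the recurrence coefficients for $n\ge1$:
\begin{align}
2a_n&=\alpha_{2n+1}-\alpha_{2n-1}+\alpha_{2n}(\alpha_{2n+1}+\alpha_{2n-1}),\label{aFormula}\\
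4b_n^2&=(1+\alpha_{2n})\big(1-\alpha_{2n+1}^2\big)(1-\alpha_{2n+2}).\label{bFormula}
\end{align}
Moreover, by \eqref{logder} and \eqref{defs}, $\theta_j-\theta_{j-1}=(-1)^j\beta_j'/\beta_j$ and $R_j-R_{j-1}=1-\beta_j'/\beta_j$. So \eqref{betaAlpha} yields the closed system
\begin{align}
\theta_j-\theta_{j-1}&=(-1)^j\Big(\frac{\alpha_{j-1}'}{1+\alpha_{j-1}}-\frac{\alpha_j'}{1-\alpha_j}\Big),\label{sys1}\\
R_j-R_{j-1}&=1-(-1)^j(\theta_j-\theta_{j-1}).\label{sys2}
\end{align}
These are identities between rational functions, so they remain valid for complex $c$.

\section{A transport equation}\label{SecTransport}

\subsection{Derivation of the equation}

In this subsection $c$ is complex and $\rho=\Re c$. We write $f_j=\cO(j^{-p}\rho^{-q})$ if for every $\varepsilon>0$ there are $J$ and $K$ such that, for all $j\ge J$, the function $f_j$ is analytic in the half-plane $\rho>\varepsilon$ and satisfies $|f_j(c)|\le Kj^{-p}\rho^{-q}$ there. Such a bound remains true if $q$ is decreased. Using the bound for $\varepsilon/2$ and Cauchy's estimate on the disc with center $c$ and radius $\rho/2$, we see that
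\begin{equation}\label{Cauchy}
f_j=\cO(j^{-p}\rho^{-q})\quad\text{implies}\quad f_j'=\cO(j^{-p}\rho^{-q-1}).
\end{equation}
In particular, \eqref{uBound} and \eqref{defs} give
\begin{equation}\label{apriori}
\theta_j=\cO(\rho^{-1}),\quad \theta_j'=\cO(\rho^{-2}),\quad \theta_j''=\cO(\rho^{-3}),\quad
R_j=j+\cO(1),\quad R_j'=\cO(\rho^{-2}).
\end{equation}

\begin{prop}\label{Transport}
The following estimates hold:
\begin{gather}
\theta_j-\theta_{j-1}=\frac2j\,\theta_{j-1}'+\cO(j^{-2}\rho^{-2}),\label{transport}\\
\theta_j'-\theta_{j-1}'=\cO(j^{-1}\rho^{-3}),\qquad R_j-R_{j-1}=1+\cO(j^{-1}).\label{slow}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{apriori} we have $1/R_j=1/j+\cO(j^{-2})$, $\alpha_j=\cO(j^{-1})$, and
\[
\alpha_j'=-\frac{(-1)^j\theta_j'+\alpha_jR_j'}{R_j}=-\frac{(-1)^j\theta_j'}{j}+\cO(j^{-2}\rho^{-2}).
\]
Thus \eqref{sys1} becomes
\begin{equation}\label{half}
\theta_j-\theta_{j-1}=\frac{\theta_{j-1}'+\theta_j'}{j}+\cO(j^{-2}\rho^{-2}).
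\end{equation}
In particular $\theta_j-\theta_{j-1}=\cO(j^{-1}\rho^{-2})$, and \eqref{slow} follows from \eqref{Cauchy} and \eqref{sys2}. The first estimate in \eqref{slow} turns \eqref{half} into \eqref{transport}.
\end{proof}

\subsection{Asymptotics of $\theta_j$}

\begin{prop}\label{ThetaAsymp}
For each fixed $c>0$, as $j\to\infty$,
\[
\theta_j(c)=\frac1{2\log j}+O\Big(\frac1{\log^2j}\Big),\qquad
\theta_j'(c)=-\frac1{4\log^2j}+O\Big(\frac1{\log^3j}\Big).
\]
\end{prop}

\begin{proof}
We have $0<2\log\frac j{j-1}=\frac2j+O(j^{-2})$. So Taylor's formula, together with \eqref{apriori} and \eqref{transport}, shows that
\[
E_j(c):=\theta_j(c)-\theta_{j-1}\Big(c+2\log\frac j{j-1}\Big)=\cO(j^{-2}\rho^{-2}).
\]
By \eqref{Cauchy}, $E_j'=\cO(j^{-2}\rho^{-3})$. Now fix $c>0$, and choose $J\ge1$ and $K$ so that
\[
|E_i(y)|\le Ki^{-2}y^{-2},\qquad |E_i'(y)|\le Ki^{-2}y^{-3}\qquad\text{for all $i>J$ and all real $y\ge c$}.
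\]
For $j>J$, telescoping gives
\begin{equation}\label{telescope}
\theta_j(c)=\theta_J\Big(c+2\log\frac jJ\Big)+\sum_{i=J+1}^jE_i\Big(c+2\log\frac ji\Big).
\end{equation}
This is an identity in $c$, so it also holds with $\theta_j$, $\theta_J$, $E_i$ replaced by their derivatives. For $q=2,3$, splitting the sum at $i=\sqrt j$ shows that
\[
\sum_{i=J+1}^j\frac1{i^2\big(c+2\log(j/i)\big)^q}
\le\frac1{\log^qj}\sum_{i\le\sqrt j}\frac1{i^2}+\frac1{c^q}\sum_{i>\sqrt j}\frac1{i^2}
=O\Big(\frac1{\log^qj}\Big).
\]
Hence the sum in \eqref{telescope} is $O(\log^{-2}j)$, and its derivative is $O(\log^{-3}j)$.

Finally, $\theta_J$ is a fixed rational function. Since $(-1)^J(e_J-e_{J-1})=1$, \eqref{uInfty} gives
\[
\theta_J(y)=y^{-1}+O(y^{-2}),\qquad \theta_J'(y)=-y^{-2}+O(y^{-3})\qquad\text{as $y\to\infty$}.
\]
Taking $y=c+2\log(j/J)=2\log j+O(1)$ completes the proof.
\end{proof}

\section{Completing the proof of Theorem~\ref{Main}}\label{SecEnd}

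\begin{proof}[Proof of Theorem~\ref{Main}]
Fix $c=\log k>0$, and abbreviate $\theta=\theta_{2n}(c)$ and $\theta'=\theta_{2n}'(c)$. Both are bounded in $n$. Let $|j-2n|\le2$. By \eqref{apriori} and Proposition~\ref{Transport},
\begin{gather*}
\theta_j=\theta+O(n^{-1}),\qquad \theta_{j+2}-\theta_j=\frac{2\theta'}n+O(n^{-2}),\\
R_j=2n+O(1),\qquad R_{j+2}-R_j=2+O(n^{-1}).
\end{gather*}
It follows from \eqref{defs} that
\begin{equation}\label{alphaSize}
\alpha_j=\frac{1-\theta}{2n}+O(n^{-2})\quad(j\text{ even}),\qquad
\alpha_j=\frac{\theta}{2n}+O(n^{-2})\quad(j\text{ odd}),
\end{equation}
and that
\[
\alpha_{j+2}-\alpha_j=-\frac{(-1)^j(\theta_{j+2}-\theta_j)+\alpha_j(R_{j+2}-R_j)}{R_{j+2}}
=-\frac{(-1)^j\theta'}{n^2}-\frac{\alpha_j}n+O(n^{-3}).
\]
With $j=2n-1$ and $j=2n$ this reads
\begin{equation}\label{alphaDiff}
\alpha_{2n+1}-\alpha_{2n-1}=\frac{2\theta'-\theta}{2n^2}+O(n^{-3}),\qquad
\alpha_{2n}-\alpha_{2n+2}=\frac{2\theta'+1-\theta}{2n^2}+O(n^{-3}).
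\end{equation}
We substitute \eqref{alphaSize} and \eqref{alphaDiff} into \eqref{aFormula} and \eqref{bFormula}:
\begin{align*}
2a_n&=\frac{(2\theta'-\theta)+\theta(1-\theta)}{2n^2}+O(n^{-3}),\\
4b_n^2&=1+(\alpha_{2n}-\alpha_{2n+2})-\alpha_{2n}\alpha_{2n+2}-\alpha_{2n+1}^2+O(n^{-4})\\
&=1+\frac{2(2\theta'+1-\theta)-(1-\theta)^2-\theta^2}{4n^2}+O(n^{-3}).
\end{align*}
Since $b_n>0$, we conclude that
\[
a_n=\frac{2\theta'-\theta^2}{4n^2}+O(n^{-3}),\qquad
b_n=\frac12+\frac1{16n^2}+\frac{2\theta'-\theta^2}{8n^2}+O(n^{-3}).
\]
By Proposition~\ref{ThetaAsymp} with $j=2n$,
\[
2\theta'-\theta^2=-\frac3{4\log^2n}+O\Big(\frac1{\log^3n}\Big).
\]
This gives both formulas of the theorem, with $C=-\frac3{32}$.
\end{proof}

\end{document}
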